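\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\Large\bfseries\centering}{\thesection}{1em}{}

\title{\MakeUppercase{On a Determinant of the Second Order} \\
\MakeUppercase{Which Integrates Kowalevski's Top}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{\S\ 1.}

Let a heavy rigid body turn about a fixed point at which its principal moments of inertia are in the ratio $2:2:1$, and let its centre of gravity lie in the plane of the two equal moments. With suitable axes and units the motion is governed by
\begin{equation}\tag{1}
\begin{aligned}
2\frac{dp}{dt}&=qr, & \frac{d\gamma_1}{dt}&=r\gamma_2-q\gamma_3,\\
2\frac{dq}{dt}&=-pr-c\gamma_3, & \frac{d\gamma_2}{dt}&=p\gamma_3-r\gamma_1,\\
\frac{dr}{dt}&=c\gamma_2, & \frac{d\gamma_3}{dt}&=q\gamma_1-p\gamma_2.
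\end{aligned}
\end{equation}
Here
\begin{itemize}
\item $\omega=(p,q,r)$ is the angular velocity, referred to the principal axes;
\item $\gamma=(\gamma_1,\gamma_2,\gamma_3)$ is the vertical unit vector, referred to the same axes;
\item $c\neq0$ is the weight multiplied by the abscissa of the centre of gravity.
\end{itemize}
Besides $\gamma\cdot\gamma=1$ there are the integrals of energy and of areas,
\[
2(p^2+q^2)+r^2-2c\gamma_1=h,\qquad 2(p\gamma_1+q\gamma_2)+r\gamma_3=2l.
\]

KOWALEVSKI\footnote{Acta Math.\ 12 (1889), 177--232; English translation by G.~Hesketh, arXiv:2603.07154.} found a fourth integral and solved (1) by theta functions of two variables. Her solution rests on a polynomial of the fifth degree, the product of a quadratic and a cubic. I know of three ways in which it has been derived.\footnote{The Lax pair of Bobenko, Reyman and Semenov-Tian-Shansky, Commun.\ Math.\ Phys.\ 122 (1989), 321--354, also solves (1), but on a different curve. Magri, arXiv:1809.01879, studies the origin of the separating variables.}
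\begin{enumerate}
\item She herself obtains the cubic from the addition theorem of an auxiliary elliptic curve. K\"OTTER shortened her calculations, and SUSLOV and DRAGOVI\'C replace the addition theorem by identities among three discriminants.\footnote{K\"otter, Acta Math.\ 17 (1893), 209--263; Dragovi\'c, Commun.\ Math.\ Phys.\ 298 (2010), 37--64. For Suslov's method see Borisov, Mamaev and Kholmskaya, arXiv:nlin/0504002, \S\ 1.2. A related use of auxiliary vectors is made by Pi\~na and Guillaumin, Rev.\ Mex.\ F\'is.\ E 51 (2005), 59--66.}
\item HAINE and HOROZOV, and PERELOMOV, transform (1) into the system of Neumann or of Clebsch, and then appeal to the integration of that system.\footnote{Haine and Horozov, Physica D 29 (1987), 173--180; Perelomov, Theor.\ Math.\ Phys.\ 131 (2002), 612--620. Perelomov remarks that a simple explanation of the factorization of the quintic is lacking.}
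\item KOLOSOV passes to the motion of a point in a plane. SHIGEMOTO has recently completed this route by two identities verified by a long substitution.\footnote{Shigemoto, arXiv:2611.21012, where Kolosov's method is also discussed.}
\end{enumerate}

Can the quintic be read off from (1) with no auxiliary curve and no auxiliary mechanical system? It can. The separating variables are the values of a parameter at which a symmetric matrix of order two becomes singular. At those values the quadratic and the cubic are both squares, for the same reason, and the derivative of the determinant is twice the product of their square roots.

To state the theorem, put $x_1=p+iq$, $x_2=p-iq$ and
\begin{gather*}
k^2=\{x_1^2+c(\gamma_1+i\gamma_2)\}\{x_2^2+c(\gamma_1-i\gamma_2)\},\\
R(X,Y)=-X^2Y^2+hXY+2cl(X+Y)+c^2-k^2,\\
S(\sigma)=(2\sigma+h)(\sigma^2+c^2-k^2)-4c^2l^2,\qquad F(\sigma)=(\sigma^2-k^2)S(\sigma).
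\end{gather*}
Consider any real motion. In II--IV suppose, as Kowalevski does, that the five roots of $F$ are distinct; nothing is assumed about their reality or their order.
\begin{enumerate}
\item[I.] \emph{The quantity $k^2$ is constant.}
\item[II.] \emph{The function $q$ is not identically zero, and the two quantities
\[
\sigma_1,\ \sigma_2=\frac{R(x_1,x_2)\mp\sqrt{R(x_1,x_1)R(x_2,x_2)}}{(x_1-x_2)^2}
\]
satisfy, for suitable square roots $\eta_j$ of $F(\sigma_j)$, the equations}
\begin{equation}\tag{2}
\frac{d\sigma_1}{\eta_1}+\frac{d\sigma_2}{\eta_2}=0,\qquad
\frac{\sigma_1\,d\sigma_1}{\eta_1}+\frac{\sigma_2\,d\sigma_2}{\eta_2}=i\,dt.
\end{equation}
\item[III.] \emph{The functions $p,q,r,\gamma_1,\gamma_2,\gamma_3$ are rational in six quotients $\vartheta[\delta](u)/\vartheta(u)$ of theta functions of the curve $\eta^2=F(\sigma)$, where $u\in\mathbb C^2$ is linear in $t$. Hence they are meromorphic in the whole plane of $t$.}
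\item[IV.] \emph{The other six direction cosines are also meromorphic. They are rational in those quotients, in $e^{ilt}$, and in at most two functions $e^{\kappa t}\vartheta(u+u^*)/\vartheta(u)$ with constant $\kappa$ and $u^*$.}
\end{enumerate}
Her notation is recovered by writing $c=c_0$, $h=6l_1$, $\sigma=2s-l_1$, $F=-16R_1(s)$ and $\eta=-4i\sqrt{R_1(s)}$. The last sentence of IV is announced in her memoir without proof. The search for further integrable cases and the mechanical model, with which the memoir begins and ends, are separate questions and are not treated here.

The proof of I, the variables $\sigma_j$ and the relations (5) of \S\ 2 are Kowalevski's. The formulas of \S\ 3 are in substance hers and K\"otter's, and K\"otter also treated the remaining cosines, using axes that turn uniformly about the vertical. Dragovi\'c expresses the equation for the $\sigma_j$ by a bordered determinant. Identities of the type of (9), \S\ 2, go back to Jacobi, and Perelomov gives one for this top. What I have not found elsewhere is the rank-one argument of \S\ 2 and the linear equation (4) of \S\ 5. The only results quoted without proof are the two general theta formulas of \S\ 4.

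\section*{\S\ 2.}

An accent will denote differentiation with respect to $\tau=it/2$, the parameter $\sigma$ being held fixed. Put
\[
y_1=c(\gamma_1+i\gamma_2),\quad y_2=c(\gamma_1-i\gamma_2),\quad g=c\gamma_3,\quad
\xi_j=x_j^2+y_j,\quad m=x_1-x_2.
\]
The equations of motion become
\begin{equation}\tag{1}
\begin{aligned}
x_1'&=-(rx_1+g), & y_1'&=-2ry_1+2x_1g, & r'&=y_2-y_1,\\
x_2'&=rx_2+g, & y_2'&=2ry_2-2x_2g, & g'&=x_2y_1-x_1y_2.
\end{aligned}
\end{equation}
They give
\begin{equation}\tag{2}
\xi_1'=-2r\xi_1,\qquad \xi_2'=2r\xi_2,
\end{equation}
so that $k^2=\xi_1\xi_2$ is constant. This proves I.

The constants in $R$ have the values
\[
h=r^2-y_1-y_2+2x_1x_2,\qquad 2cl=rg+x_2y_1+x_1y_2,\qquad
c^2-k^2=g^2-x_2^2y_1-x_1^2y_2-x_1^2x_2^2,
\]
and these three equations say that
\begin{equation}\tag{3}
R(X,Y)=(rX+g)(rY+g)-y_1(X-x_2)(Y-x_2)-y_2(X-x_1)(Y-x_1)-(XY-x_1x_2)^2.
\end{equation}

If $q$ vanished identically, (1) would give $g=-rp$. With $\Delta=r^2-y_1-y_2$ we should then have $h=\Delta+2p^2$, $2cl=-\Delta p$ and $c^2-k^2=\Delta p^2-p^4$. This makes $S=(\sigma+p^2)^2(2\sigma+\Delta-2p^2)$, contrary to the hypothesis on $F$. We may therefore work on an interval of time where $m\neq0$; the final formulas extend by analytic continuation.

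Put $v_j=(rx_j+g)/m$, so that $v_1-v_2=r$ and $x_1v_2-x_2v_1=g$. By (1),
\[
m'=-m(v_1+v_2),\qquad (mv_1)'=-m(y_1+rv_1),\qquad (mv_2)'=-m(y_2-rv_2),
\]
whence
\begin{equation}\tag{4}
v_1'=2v_1v_2-y_1,\qquad v_2'=2v_1v_2-y_2.
\end{equation}
Substituting $x_1$ and $x_2$ in (3) gives
\begin{equation}\tag{5}
R(x_1,x_2)=m^2v_1v_2,\qquad R(x_j,x_j)=m^2(v_j^2-\xi_j).
\end{equation}

Now let $N$ be the symmetric matrix of order two with entries
\[
N_{ij}=\frac{R(x_i,x_j)-\sigma(x_i-x_j)^2}{m^2},
\]
and put
\[
U=-\det N=(\sigma-\sigma_1)(\sigma-\sigma_2),\qquad V=\tfrac12U'.
\]
This matrix can be written in two ways. The first comes from (5), and the second from completing the product in
\[
R(X,Y)-\sigma(X-Y)^2=(2\sigma+h)XY+2cl(X+Y)+\sigma^2+c^2-k^2-(X^2+\sigma)(Y^2+\sigma).
\]
With the columns $v=(v_1,v_2)^T$ and $w=(x_1^2+\sigma,\ x_2^2+\sigma)^T$ they are
\begin{equation}\tag{6}
N=vv^T-K,\qquad m^2N=G-ww^T,
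\end{equation}
where
\[
K=\begin{pmatrix}\xi_1&\sigma\\ \sigma&\xi_2\end{pmatrix},\qquad
G=\begin{pmatrix}x_1&1\\ x_2&1\end{pmatrix}
\begin{pmatrix}2\sigma+h&2cl\\ 2cl&\sigma^2+c^2-k^2\end{pmatrix}
\begin{pmatrix}x_1&x_2\\ 1&1\end{pmatrix}.
\]
The two factors of $F$ are now in view, since $\det K=k^2-\sigma^2$ and $\det G=m^2S$.

The same two columns govern the derivative of $N$. With $J=\operatorname{diag}(1,-1)$ and $\mathbf 1=(1,1)^T$, equations (2) and (4) read
\[
K'=-r(JK+KJ),\qquad v'=-rJv+N\mathbf 1+w.
\]
Hence, with $B=v\mathbf 1^T-rJ$,
\begin{equation}\tag{7}
N'=BN+NB^T+vw^T+wv^T.
\end{equation}

For two columns $a,b$ write $[a,b]=a_1b_2-a_2b_1$, so that
\begin{equation}\tag{8}
\det(aa^T\pm bb^T)=\pm[a,b]^2.
\end{equation}
Give $\sigma$ one of the values $\sigma_1,\sigma_2$. Then $N$ is symmetric and singular, so $N=nn^T$ for some complex column $n$. Applying (8) to $K=vv^T-nn^T$ and to $G=ww^T+m^2nn^T$, we obtain
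\[
\sigma^2-k^2=[v,n]^2,\qquad S(\sigma)=[w,n]^2.
\]
The adjugate of $N$ is $\tilde n\tilde n^T$, where $\tilde n=(n_2,-n_1)^T$, and $N\tilde n=0$. So the first two terms of (7) contribute nothing to the derivative of the determinant, and
\[
V=-\tfrac12\,\tilde n^TN'\tilde n=-[v,n]\,[w,n].
\]
\emph{Therefore $V^2=F$ at both roots of $U$.} This is the separation of the variables.

Before dividing by $\sqrt{F(\sigma_j)}$ we must exclude the possibility that $\sigma_j$ remains at a root of $F$. For this, regard $x_1,x_2,y_1,y_2,r,g$ as independent complex variables, as the calculation above permits. At the point $x_1=g=1$, $r=-1$, $x_2=y_1=y_2=0$ one has $U=\sigma^2+1$ and $V=1$. Near this point $U$ has simple roots and is prime to $V$. Thus $V^2-F=UW$ with $W$ a polynomial in $\sigma$. Differentiation gives $2V(V'-W)=UW'$, so $V'-W=\Lambda U$ with $\Lambda$ a polynomial in $\sigma$. Eliminating $W$, we get
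\begin{equation}\tag{9}
F=V^2-UV'+\Lambda U^2,\qquad \Lambda=2\sigma+h+8v_1v_2.
\end{equation}
The value of $\Lambda$ is found by comparing the terms in $\sigma^5$ and $\sigma^4$, since $U=\sigma^2-2v_1v_2\sigma+\cdots$ and $V$ has degree at most one. Being an identity between rational functions, (9) holds wherever $m\neq0$.

Return to our motion, and shrink the interval so that $\sigma_1,\sigma_2$ are analytic on it. Put $\eta_j=-V(\sigma_j)$, so that $\eta_j^2=F(\sigma_j)$. Differentiating $U(\sigma_j)=0$ gives
\begin{equation}\tag{10}
(\sigma_1-\sigma_2)\sigma_1'=2\eta_1,\qquad (\sigma_2-\sigma_1)\sigma_2'=2\eta_2.
\end{equation}
If $\eta_j$ vanished identically, $\sigma_j$ would be a constant root $e$ of $F$. Then $U$, $V$ and $V'$ would all vanish at $\sigma=e$, and (9) would make $e$ a double root of $F$. So neither $\eta_j$ vanishes identically. By (10), neither does $\sigma_1-\sigma_2$, and neither $\sigma_j$ is constant. Dividing the equations (10) by $(\sigma_1-\sigma_2)\eta_j$ and combining them, we obtain (2) of \S\ 1. This proves II.

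\section*{\S\ 3.}

We next recover the six unknowns. Let $e_1,e_2,e_3$ be the roots of $S$. Their sum is $-h/2$, and the sum of their products in pairs is $c^2-k^2$. Since $S(-h/2)=-4c^2l^2$, we can choose $\lambda_1,\lambda_2,\lambda_3$ with
\[
\lambda_j^2=2e_j+h,\qquad \lambda_1\lambda_2\lambda_3=4cl.
\]
Put $\mu_1=\frac12\lambda_2\lambda_3$, and define $\mu_2,\mu_3$ by cyclic permutation. Then $\mu_1^2=(e_1+e_3)(e_1+e_2)$, and so
\begin{equation}\tag{1}
\lambda_j^2=2e_j+h,\qquad \lambda_j\mu_j=2cl,\qquad \mu_j^2=e_j^2+c^2-k^2.
\end{equation}
At $\sigma=e_j$ it is therefore $G$ which is singular: $G=aa^T$ with $a=(\lambda_jx_1+\mu_j,\ \lambda_jx_2+\mu_j)^T$. Equations (6) and (8) of \S\ 2 give $m^4U(e_j)=[a,w]^2$. Expanding the bracket, we find that $U(e_j)=P_j^2$, where
\begin{equation}\tag{2}
mP_j=\lambda_j(x_1x_2-e_j)+2\mu_jp.
\end{equation}

Define $Q_1$, and cyclically $Q_2$ and $Q_3$, by
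\begin{equation}\tag{3}
Q_1=\frac{P_2P_3'-P_3P_2'}{e_3-e_2}
=\frac{P_2P_3}{\sigma_1-\sigma_2}
\left\{\frac{\eta_1}{(\sigma_1-e_2)(\sigma_1-e_3)}-\frac{\eta_2}{(\sigma_2-e_2)(\sigma_2-e_3)}\right\}.
\end{equation}
The second form follows from (10), \S\ 2, by differentiating $\log P_j^2=\log(\sigma_1-e_j)(\sigma_2-e_j)$. Since $(x_1x_2)'=mg$ and $2p'=-mr$, equation (2) gives $(mP_j)'=m(\lambda_jg-\mu_jr)$. Hence
\[
m(e_3-e_2)Q_1=mP_2(\lambda_3g-\mu_3r)-mP_3(\lambda_2g-\mu_2r).
\]
Insert (2), and use
\[
\mu_2\lambda_3-\mu_3\lambda_2=\lambda_1(e_3-e_2),\qquad
e_2\lambda_2\mu_3-e_3\lambda_3\mu_2=e_1\lambda_1(e_3-e_2).
\]
The result is
\begin{equation}\tag{4}
mQ_j=\lambda_j(x_1x_2r+2pg+e_jr)+2\mu_jg.
\end{equation}

For a triple $f_1,f_2,f_3$ write $\langle f\rangle=\sum_jf_j/S_\sigma(e_j)$, where $S_\sigma=dS/d\sigma$. Lagrange's interpolation formula gives $\langle1\rangle=\langle e\rangle=0$ and $\langle e^2\rangle=\frac12$. Multiply (2) and (4) by $\lambda_j$ or $\mu_j$ and use (1). Only the terms in $e_j^2$ survive in the sums, and
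\[
m\langle\lambda P\rangle=-1,\qquad m\langle\mu P\rangle=p,\qquad
m\langle\lambda Q\rangle=r,\qquad m\langle\mu Q\rangle=g.
\]
As $m=2iq$, this means that
\begin{equation}\tag{5}
p=-\frac{\langle\mu P\rangle}{\langle\lambda P\rangle},\qquad
q=\frac{i}{2\langle\lambda P\rangle},\qquad
r=-\frac{\langle\lambda Q\rangle}{\langle\lambda P\rangle},\qquad
c\gamma_3=-\frac{\langle\mu Q\rangle}{\langle\lambda P\rangle}.
\end{equation}
The two remaining unknowns are supplied by (5), \S\ 2:
\begin{equation}\tag{6}
y_j=\frac{(rx_j+g)^2-R(x_j,x_j)}{(x_1-x_2)^2}-x_j^2.
\end{equation}
\emph{Thus $p,q,r,\gamma_1,\gamma_2,\gamma_3$ are rational functions, with constant coefficients, of the $P_j$ and $Q_j$.}

\section*{\S\ 4.}

I now quote two classical formulas, which hold for any quintic $F$ with simple roots. Let $\vartheta$ be Riemann's theta function of the curve $\eta^2=F(\sigma)$. Let two points $(\sigma_j,\eta_j)$ of the curve move according to (2), \S\ 1, and put $U=(\sigma-\sigma_1)(\sigma-\sigma_2)$ and $V=\frac12U'$. Let $u$ be the image of this pair under the normalized Abel map based at infinity, shifted by the vector of Riemann constants. Then $u$ is linear in $t$, $\vartheta(u)$ is not identically zero, and the following hold.
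\begin{enumerate}
\item[A.] For roots $e_1,e_2,e_3$ of $F$, each function $P_j=\sqrt{U(e_j)}$, and each function $Q_j$ defined by the last member of (3), \S\ 3, is a constant multiple of a quotient $\vartheta[\delta](u)/\vartheta(u)$ with a half-integer characteristic $\delta$. This is the solution of Jacobi's inversion problem by ROSENHAIN and WEIERSTRASS.\footnote{See K\"onigsberger, J.\ reine angew.\ Math.\ 64 (1865), which is the source Kowalevski uses, or Baker, \textit{Abel's Theorem and the Allied Theory} (1897), Chapter XI.}
\item[B.] For each finite point $(\sigma,\eta)$ of the curve there are constants $\kappa\in\mathbb C$ and $u^*\in\mathbb C^2$ such that
\begin{equation}\tag{1}
\exp\int\frac{V(\sigma)+\eta}{U(\sigma)}\,d\tau
=\mathrm{const}\cdot e^{\kappa t}\,\frac{\vartheta(u+u^*)}{\vartheta(u)}.
\end{equation}
This is the expression of a sum of two integrals of the third kind by theta functions, in the form used by ITS and MATVEEV.\footnote{Its and Matveev, Theor.\ Math.\ Phys.\ 23 (1975), 343--355; see also Gesztesy and Holden, \textit{Soliton Equations and Their Algebro-Geometric Solutions}, vol.\ I (2003), Chapter 1.}
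\end{enumerate}
Formula A, together with (5) and (6) of \S\ 3, proves III.

Formula B will be used as follows. For $\rho=(V+\eta)/U$, identity (9) of \S\ 2 gives
\[
\rho'+\rho^2=\frac{UV'-V^2+F}{U^2}=\Lambda.
\]
So the functions (1) belonging to $(\sigma,\eta)$ and $(\sigma,-\eta)$ both satisfy
\begin{equation}\tag{2}
f''=(2\sigma+h+8v_1v_2)f.
\end{equation}
If $F(\sigma)\neq0$ their logarithmic derivatives differ, and \emph{every solution of {\rm(2)} is a linear combination of these two functions.}

\section*{\S\ 5.}

It remains to prove IV. Let $\alpha,\beta,\gamma$ be a right-handed orthonormal frame fixed in space, referred to the axes of the body, and put $z=\alpha+i\beta$. Then
\[
\frac{dz}{dt}=z\times\omega,\qquad \gamma\times z=-iz,\qquad \gamma\cdot z=0.
\]
We shall find a linear form in $z$ which satisfies (2), \S\ 4.

Put $\zeta_1=c(z_1+iz_2)$, $\zeta_2=c(z_1-iz_2)$ and $\zeta_3=cz_3$. The first and third of these relations give
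\begin{equation}\tag{1}
\zeta_1'=-2r\zeta_1+2x_1\zeta_3,\qquad \zeta_2'=2r\zeta_2-2x_2\zeta_3,\qquad
y_2\zeta_1+y_1\zeta_2=-2g\zeta_3.
\end{equation}
Let $M=(2p,2q,r)$ be the angular momentum, and put $\nu=M\cdot z$ and $\varepsilon=(1,0,0)$. Since $dM/dt=M\times\omega+c\,\varepsilon\times\gamma$, we have $d\nu/dt=c\,\varepsilon\cdot(\gamma\times z)=-icz_1$, that is,
\begin{equation}\tag{2}
\nu'=-\zeta_1-\zeta_2.
\end{equation}
Moreover $\nu\gamma-2lz=M\times(\gamma\times z)=-iM\times z$, or in components
\begin{equation}\tag{3}
y_1\nu=(2l+r)\zeta_1-2x_1\zeta_3,\quad
y_2\nu=(2l-r)\zeta_2+2x_2\zeta_3,\quad
g\nu=2l\zeta_3-x_2\zeta_1+x_1\zeta_2.
\end{equation}
In particular $\zeta_1'+y_1\nu=(2l-r)\zeta_1$ and $\zeta_2'+y_2\nu=(2l+r)\zeta_2$.

Now put
\[
\psi=(v_1+v_2-2l)\nu-\zeta_1-\zeta_2,\qquad \phi=v_2\zeta_1+v_1\zeta_2.
\]
Using (1)--(3), the equations (4) of \S\ 2, and the relations $v_1-v_2=r$ and $x_1v_2-x_2v_1=g$, we find
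\begin{align*}
\psi'&=4v_1v_2\nu-2\phi,\\
\phi'&=2v_1v_2(\zeta_1+\zeta_2)-2r(v_2\zeta_1-v_1\zeta_2)+4g\zeta_3,\\
(v_1v_2)'\nu&=2v_1v_2(v_1+v_2)\nu-2l\phi-r(v_2\zeta_1-v_1\zeta_2)+2g\zeta_3.
\end{align*}
When the first line is differentiated, the last two terms of the other two lines cancel. There remains
\[
\psi''=8v_1v_2\{(v_1+v_2)\nu-\zeta_1-\zeta_2\}-8l\phi=8v_1v_2\psi+4l\psi',
\]
or, since $2l\tau=ilt$,
\begin{equation}\tag{4}
(e^{-ilt}\psi)''=(4l^2+8v_1v_2)\,e^{-ilt}\psi.
\end{equation}
This is equation (2) of \S\ 4 at $\sigma_*=2l^2-h/2$.

Let $\mathcal L$ be the field of meromorphic functions generated over $\mathbb C$ by the $P_j$, the $Q_j$, $e^{ilt}$ and, if $l\neq0$, the two functions (1) of \S\ 4 belonging to $\sigma_*$. I claim that $\psi\in\mathcal L$.

\textbf{First case: $l\neq0$.} We have $S(\sigma_*)=4l^2(\sigma_*^2-k^2)$. If either factor of $F$ vanished at $\sigma_*$, both would, and $F$ would have a double root. So $F(\sigma_*)\neq0$, and the claim follows from \S\ 4.

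\textbf{Second case: $l=0$.} Put $\chi=r\nu-\zeta_1+\zeta_2$. Then
\[
\chi'=-r(\zeta_1+\zeta_2)-(\zeta_1'+y_1\nu)+(\zeta_2'+y_2\nu)=0.
\]
By the last of the equations (3),
\[
m\psi=(2pr+2g)\nu-m(\zeta_1+\zeta_2)=2p\chi.
\]
So $\psi$ is a constant multiple of $p/q$, and the claim holds again.

Finally we pass from $\psi$ to $z$. If $\gamma_1^2$ were identically $1$, we should have $\gamma_2=\gamma_3=0$ and $q\gamma_1=d\gamma_3/dt=0$, which has been excluded. Thus $|z_1|^2=1-\gamma_1^2$ is not identically zero, and by (2) neither is $\nu$. The identity
\[
\bar z_1z=\varepsilon-\gamma_1\gamma+i\,\gamma\times\varepsilon
\]
shows that the components of $z$, and with them $\psi$ and $\nu$, are elements of $\mathcal L$ divided by $\bar z_1$. Hence $z\in\mathcal L^3$ as soon as one of $\psi,\nu$ is a nonzero element of $\mathcal L$. If $\psi$ is not identically zero, it is such an element. If it is identically zero, then (2) and $m'=-m(v_1+v_2)$ give
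\[
0=\psi=me^{ilt}\left(e^{-ilt}\nu/m\right)',
\]
so $\nu$ is a nonzero constant multiple of $me^{ilt}$ and serves instead.

Changing the signs of $\beta$, $\gamma$ and $c$ changes that of $l$, and leaves the variables of \S\ 2, the polynomial $F$ and the field $\mathcal L$ unaltered. The same argument therefore applies to $\alpha-i\beta$. All the components of $\alpha$ and $\beta$ belong to $\mathcal L$, and the theorem is proved.

\end{document}
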